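\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\sH{\mathcal H}
\def\sE{\mathcal E}
\def\sF{\mathcal F}
\def\1{\mathbf 1}
\def\rd{\mathrm d}
\def\ep{\varepsilon}
\def\de{\delta_D}
\def\Dc{\overline D^{\,c}}
\def\wt{\widetilde}

\title{\bf Sharp tangential limits for harmonic functions with respect to $\phi(\Delta)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\phi$ be any unbounded Bernstein function with $\phi(0+)=0$, and let $u_f$ be the regular harmonic function for $\phi(\Delta)$ in $D\subset\R^d$, $d\ge2$, whose exterior function $f$ is locally $L^p$-H\"older continuous of order $\beta>1/p$. We give a necessary and sufficient condition on a tangential approach region for $u_f$ to converge at $\sH^s$-almost every boundary point. When $\beta p<d$, the critical order of contact is $s/(d-\beta p)$ for every $\phi$. The result holds on all $C^1$ open sets. On Lipschitz open sets it holds exactly in an explicit range of $(p,\beta)$, which contains $p\ge2$. Outside this range even nontangential convergence fails for some stable processes.
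\end{abstract}

\section{Introduction}

By Fatou's theorem, Poisson integrals of $L^p$ functions converge nontangentially almost everywhere, and Littlewood \cite{L} showed that tangential approach is not allowed in general. Smoothness of the data permits wider regions. Their size for Sobolev data was found by Nagel, Rudin and Shapiro \cite{NRS}; see also \cite{NS,Do}, and \cite{BDM} for second order elliptic equations in Lipschitz domains.

For $\Delta^{\alpha/2}$, Bass and You obtained nontangential limits when the exterior function is $L^p$-H\"older continuous of order $\beta>1/p$. They treated the half-space in \cite{BY}, and Lipschitz domains with bounded data in \cite{BY2}. Mizuta \cite{Mi} obtained limits in the half-space through regions with order of contact less than $1+(\beta-1/p)/(d-\alpha/2)$. Kang and Kim \cite{KK} extended this to $\phi(\Delta):=-\phi(-\Delta)$ on $C^{1,1}$ open sets. They assume that $\phi$ is a complete Bernstein function satisfying transience and scaling conditions, with a scaling index tied to $p$. To our knowledge theirs is the strongest tangential result for these operators. Recently Colombo, Fern\'andez-Real and Ros-Oton \cite{CFR} proved Dahlberg's theorem and nontangential maximal estimates for stable operators on Lipschitz domains.

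In this paper we determine the optimal regions. We also remove the scaling and transience conditions on $\phi$, allow $C^1$ and Lipschitz sets, and measure the exceptional set by Hausdorff measures. Pointwise Poisson kernel estimates are unavailable in this generality, so we estimate averages of harmonic measure instead.

We write $\de(x):=\mathrm{dist}(x,\partial D)$, $x=(\wt x,x_d)$ and $p':=p/(p-1)$. The symbol $\fint$ denotes an average, and $\sH^s$ is Hausdorff measure. Throughout, $d\ge2$ and
\[
\phi(\lambda)=b\lambda+\int_{(0,\infty)}(1-e^{-\lambda t})\,\mu(\rd t)
\]
is an \emph{unbounded} Bernstein function. Let $X$ be the L\'evy process with characteristic exponent $\phi(|\zeta|^2)$, and let $\tau_D:=\inf\{t\ge0:X_t\notin D\}$. For $f$ on $D^c$ put
\[
u_f(x):=\E_x[f(X_{\tau_D});\,\tau_D<\infty],\qquad x\in\R^d .
\]

\begin{definition}\label{d:1}
(1) $\Lambda^p_\beta(\R^d)$ consists of the $f\in L^p(\R^d)$ with $\|f(\cdot+y)-f\|_p\le c|y|^\beta$ for all $y$. A Borel function on $\Dc$ belongs to $\Lambda^p_{\beta,loc}(\Dc)$ if, near each point of $\partial D$, it is the restriction of a member of $\Lambda^p_\beta(\R^d)$.

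(2) An open set $D$ with $\partial D\neq\emptyset$ is Lipschitz with characteristics $(R_D,\Lambda)$ if every $\xi\in\partial D$ is the origin of orthonormal coordinates in which $D\cap B(\xi,R_D)=\{y_d>\psi(\wt y)\}\cap B(\xi,R_D)$ for a $\Lambda$-Lipschitz function $\psi$. It is $C^1$ if it has such characteristics for every $\Lambda>0$.
\end{definition}

All bounded $C^1$ sets in the usual sense, and the $C^{1,1}$ sets of \cite{KK}, are $C^1$ in this sense. We always define $f$ on $\partial D$ by
\begin{equation}\label{e:trace}
f(\xi):=\limsup_{r\to0}\fint_{B(\xi,r)\setminus\overline D}f(y)\,\rd y .
\end{equation}
These values affect $u_f$ in $D$ only if $X$ can exit through $\partial D$, as Brownian motion does. We assume that
\[
1<p<\infty,\qquad 1/p<\beta\le 1\wedge(d/p),\qquad\text{and put}\quad a:=d/p-\beta\ge0 .
\]
The other cases with $\beta>1/p$ concern continuous data; see Remark \ref{r:other}. Let $\beta_2(p):=2/p-1/2$, and $\beta_d(p):=3/p-1$ for $d\ge3$. We use two hypotheses.

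\medskip\noindent{\bf (D)} $D$ is $C^1$, or $D$ is Lipschitz and $\beta\ge\beta_d(p)$. (This inequality is automatic if $p\ge2$.)

\smallskip\noindent{\bf (F)} $f\in\Lambda^p_{\beta,loc}(\Dc)$, and one of the following holds:

(F1) $f$ is locally integrable on $\Dc$ and bounded outside a bounded set;

(F2) $\mu\ne0$ has a completely monotone density, and $u_{|f|}(x_0)<\infty$ for some $x_0\in D$.

\medskip
For a nondecreasing $h:(0,1]\to(0,1]$ define the approach region
\[
T_h(\xi):=\{x\in D\cap B(\xi,1):\de(x)\ge h(|x-\xi|)\}.
\]
We call $h$ \emph{regular} if $h(r)/r$ decreases to $0$ as $r\downarrow0$. When $\beta=d/p<1$ we require in addition that $r^\ep\log(1/h(r))$ be nonincreasing near $0$ for some $\ep>0$. Let $q:=1$ if $\beta<1$ and $q:=p'$ if $\beta=1$, and set
\[
\Pi(t,r):=\Big(1-\frac{\phi(r^{-2})}{\phi(t^{-2})}\Big)_+,\qquad
W(t):=\Big(\int_0^1\big(r^{-a}\,\Pi(t,r)\big)^q\,\frac{\rd r}{r}\Big)^{1/q}.
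\]
The function $W$ is nonincreasing. Our condition on the region is
\begin{equation}\label{e:C}
\int_0^1W(h(r))^p\,r^{s-1}\,\rd r<\infty\quad\text{if }\beta<1,\qquad
\sup_{0<r\le1}W(h(r))^p\,r^s<\infty\quad\text{if }\beta=1 .
\end{equation}

\begin{thm}\label{t:main}
Let $d-\beta p<s\le d-1$.

{\rm(i)} Suppose that {\bf(D)}, {\bf(F)} and \eqref{e:C} hold. Then $u_{|f|}<\infty$ in $D$. For $\sH^s$-a.e.\ $\xi\in\partial D$, the upper limit in \eqref{e:trace} is a finite limit and
\[
\lim_{T_h(\xi)\ni x\to\xi}u_f(x)=f(\xi).
\]

{\rm(ii)} Suppose that $D$ is Lipschitz, $h$ is regular and \eqref{e:C} fails. Then there is a compactly supported $f\ge0$ in $\Lambda^p_\beta(\R^d)$ such that $\limsup_{T_h(\xi)\ni x\to\xi}u_f(x)=\infty$ for all $\xi$ in a subset of $\partial D$ of positive $\sH^s$-measure. This measure is infinite if $s<d-1$.
\end{thm}

Under {\bf(D)}, the function $u_f$ in (ii) is finite by Proposition \ref{p:compact}. The restriction in {\bf(D)} is also exact.

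\begin{thm}\label{t:lip}
Suppose that $\beta<\beta_d(p)$, and let $\phi(\lambda)=\lambda^{\alpha/2}$ with $\alpha<2$ close enough to $2$. There are a Lipschitz domain $D$ and a compactly supported $f\ge0$ in $\Lambda^p_\beta(\R^d)$ satisfying {\rm(F2)} such that $u_f$ has nontangential upper limit $\infty$ on a set of positive $\sH^{d-1}$-measure.
\end{thm}

\begin{cor}\label{c:power}
Let $\beta p<d$ and $h(r)=r^\kappa$ with $\kappa>1$. For every $\phi$, condition \eqref{e:C} holds if $\kappa<s/(d-\beta p)$ and fails if $\kappa>s/(d-\beta p)$.
\end{cor}

Indeed, $\Pi\le1$ gives $W(t)\le ct^{-a}$. Conversely, $W(t)\ge ct^{-a}\Pi(t,2t)$ for $t\le1/4$, and $\sum_k\Pi(2^{-k},2^{1-k})=\infty$ because $\phi$ is unbounded. Hence $t^{a-\ep}W(t)$ is unbounded for each $\ep>0$.

For $s=d-1$, the critical order is the one in \cite{NRS} for boundary data with $\beta-1/p$ derivatives. If $d=p=2$, $\beta=0.9$ and $\alpha=1/2$, it equals $5$, while \cite{Mi,KK} reach orders below $1.23$.

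\begin{example}
At the critical order the answer depends on $\phi$. Let $\beta p<d$ and $h(r)=r^{s/(d-\beta p)}(\log\frac1r)^\ell$ near $0$.
\begin{itemize}
\item If $\phi(\lambda)=\lambda^{\alpha/2}$, then $W(t)\asymp t^{-a}$ near $0$. Condition \eqref{e:C} reads $\ell(d-\beta p)>1$ for $\beta<1$, and $\ell\ge0$ for $\beta=1$.
\item If $\phi(\lambda)=\log(1+\lambda^{\alpha/2})$, then $W(t)\asymp t^{-a}/\log\frac1t$ near $0$. For $\beta<1$, condition \eqref{e:C} reads $\ell(d-\beta p)>1-p$.
\end{itemize}
If $\beta=d/p<1$, then in both examples $h(r)=\exp(-r^{-\kappa})$ satisfies \eqref{e:C} exactly when $\kappa<s/p$.
\end{example}

\begin{remark}
Theorem \ref{t:main}(i) contains the theorem of \cite{KK}, whose hypotheses imply {\bf(D)} and (F2). With $r=|x-\xi|$, $t=\de(x)$ and $0<\gamma<\beta-1/p$, the regions there are given by
\[
t^{-d-2}\phi'(t^{-2})\le c\,r^{-\gamma-d}\phi(t^{-2})^{3/2}\phi(r^{-2})^{-1/2}.
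\]
Under the same hypotheses, $\rho^{-d-2}\phi'(\rho^{-2})\phi(\rho^{-2})^{-2}$ is comparable on $(0,1]$ to a decreasing function \cite[Section 2]{KK}. So for $t<\rho\le r\le 1$,
\[
\partial_\rho\Pi(t,\rho)=\frac{2\phi'(\rho^{-2})}{\rho^3\phi(t^{-2})}
\le c\,\frac{\rho^{d-1}}{r^{\gamma+d}}\Big(\frac{\phi(\rho^{-2})}{\phi(r^{-2})}\Big)^{1/2}\le c\,\frac{\rho^{d-2}}{r^{\gamma+d-1}} .
\]
It follows that $W(t)\le c_1r^{-a-\gamma}$. Thus near $\xi$ the region lies in $T_h(\xi)$, where $h(r):=\inf\{t:W(t)\le c_1r^{-a-\gamma}\}$. Since $(a+\gamma)p<d-1$, this $h$ satisfies \eqref{e:C} with $s=d-1$.
\end{remark}

\begin{remark}\label{r:other}
(1) If $\beta p>d$ (in particular if $p=\infty$) or $\beta>1$, then the members of $\Lambda^p_\beta(\R^d)$ are continuous. In this case \eqref{e:reg} and the last proof in Section 4 give unrestricted limits at every boundary point of a Lipschitz open set.

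(2) If $f\in\Lambda^p_{\beta,loc}(\Dc)$ is bounded and $p<2$, then $f\in\Lambda^2_{\beta p/2,loc}(\Dc)$. So for bounded data the convergence for $\kappa<s/(d-\beta p)$ holds on all Lipschitz open sets, which extends \cite{BY2}. Theorem \ref{t:lip} shows that boundedness cannot be dropped.

(3) The lines $\beta=\beta_d(p)$ are those that occur for the Laplacian in Jerison and Kenig \cite{JK}.
\end{remark}

Section 2 collects facts about $X$ and proves a mean value inequality. Section 3 estimates harmonic measure. Theorem \ref{t:main}(i) is proved in Section 4, and the two negative results in Section 5. The letters $c,c_1,\dots$ denote positive constants that may change from one proof to the next; $c$ may change from line to line.

\section{Preliminaries}

In this section all constants depend only on $d$. We realize $X$ as $X_t=B_{S_t}$, where $B$ is Brownian motion with generator $\Delta$ and semigroup $P_t$, and $S$ is an independent subordinator with Laplace exponent $\phi$. The generator and the jump density of $X$ are
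\[
L=b\Delta+\int(P_t-I)\,\mu(\rd t),\qquad j(r)=\int(4\pi t)^{-d/2}e^{-r^2/4t}\mu(\rd t).
\]
Put $V(r):=\phi(r^{-2})^{-1/2}$. By concavity, $(1\wedge t)\phi(\lambda)\le\phi(t\lambda)\le(1\vee t)\phi(\lambda)$. Hence $V$ increases continuously from $0$ to $\infty$, and $V(r)/r$ is nonincreasing.

Since $br^{-2}+\int(1\wedge tr^{-2})\mu(\rd t)\le c\phi(r^{-2})$, we have for $\eta\in C_c^\infty(\R^d)$ and $1\le u\le\infty$
\begin{equation}\label{e:L}
\|L\eta\|_u\le cV(r)^{-2}\big(\|\eta\|_u+r^2\|\Delta\eta\|_u\big),\qquad \int_{|y|\ge r}j(|y|)\,\rd y\le cV(r)^{-2}.
\end{equation}
Dynkin's formula for a cutoff function of $B(z,r)$ gives, for bounded open $U$,
\begin{equation}\label{e:tail}
\P_z(|X_{\tau_U}-z|\ge r)\le cV(r)^{-2}\,\E_z\tau_U .
\end{equation}
For any measure $\nu$, the layer cake formula shows that
\begin{equation}\label{e:cake}
\nu(|y|\ge r)\le V(r)^{-2}\ \text{ for all }r\ge\rho\quad\Longrightarrow\quad\int_{|y|\ge\rho}V(|y|)\,\nu(\rd y)\le \frac2{V(\rho)} .
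\end{equation}

We quote two results. By \cite[Proposition 3.5]{GR} and \cite[Proposition 2.4]{BGR},
\begin{equation}\label{e:slab}
\E_z\tau_U\le cV(z_d)V(r)\qquad\text{if }z\in U\subset\{0<y_d<r\}.
\end{equation}
By the Ikeda--Watanabe formula \cite{IW}, if $U$ is open and $g\ge0$ vanishes on $\overline U$, then
\begin{equation}\label{e:IW}
\E_xg(X_{\tau_U})=\E_x\int_0^{\tau_U}\!\!\int g(y)j(|y-X_t|)\,\rd y\,\rd t,\qquad x\in U.
\end{equation}
In particular, changing $f$ on a Lebesgue null subset of $\Dc$ does not change $u_f$ in $D$.

\emph{Rescaling by $R$} means passing to $R^{-1}X_{V(R)^2t}$. This replaces $\phi$ by $\phi(R^{-2}\,\cdot)/\phi(R^{-2})$, which equals $1$ at $1$. We also note the following fact.

\medskip\noindent{\bf(B)} If $\phi_n(1)=1$ and $\phi_n(2)\to2$, then the corresponding processes $B_{S^n}$ converge to $B$ locally uniformly in probability.

\medskip\noindent
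Indeed, $\E(e^{-S^n_t}-e^{-t})^2=e^{-t\phi_n(2)}-e^{-2t}\to0$, and each $S^n$ is monotone.

Let $Y_v$ be the smallest value of $S$ in $[v,\infty)$. Optional stopping gives $\E e^{-zY_v}=1-\phi(z)\E\int_0^\infty e^{-zS_t}\1_{\{S_t<v\}}\rd t$. Integrating in $v$, we obtain
\begin{equation}\label{e:Y}
\int_0^\infty\lambda e^{-\lambda v}\,\E e^{-zY_v}\,\rd v=1-\frac{\phi(z)}{\phi(z+\lambda)},\qquad z,\lambda>0.
\end{equation}

For $g\ge0$ put $M_rg(x):=\sup_{R\ge r}\fint_{B(x,R)}g$. Note that $\Pi(t,\cdot)$ is a probability distribution function on $[t,\infty)$. The next lemma plays the role of the regularized Poisson kernel of \cite{GK}. Its stopping time is the lifetime of a subordinate killed Brownian motion, as in \cite{SV}.

\begin{lemma}\label{l:mv}
For $x\in\R^d$ and $t>0$ there is a randomized stopping time $T\le\tau_{B(x,t)}$ such that, for all Borel $g\ge0$,
\[
\E_xg(X_T)\le c\int_t^\infty M_rg(x)\,\Pi(t,\rd r)\le cM_tg(x).
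\]
\end{lemma}

\begin{proof}
Take $x=0$. Let $\varrho$ be the modulus of an independent uniform point of $\{t/2<|y|<t\}$. Let $\sigma$ be the exit time of $B$ from $B(0,\varrho)$, and put $T:=\inf\{u:S_u\ge\sigma\}$. Then $T\le\tau_{B(0,t)}$. Moreover, $T$ is a stopping time for the filtration generated by $(\varrho,S_{\cdot\wedge u},B_{\cdot\wedge S_u})$, in which $X$ is a L\'evy process.

Given $\varrho$, the point $B_\sigma$ is uniform on the sphere and independent of $\sigma$. The exit time of $B$ from the unit ball has a density at most $ce^{-v}$, since the first Dirichlet eigenvalue exceeds $1$. As $X_T=B_{Y_\sigma}$, it follows that
\[
\E_0g(X_T)\le c\int_0^\infty t^{-2}e^{-v/t^2}\,\E\fint_{B(0,t)}P_{Y_v-v}\,g(y)\,\rd y\,\rd v .
\]
The inner average integrates $g$ against a radially decreasing probability density bounded by $c\rho_v^{-d}$, where $\rho_v^2:=2t^2+Y_v-v$. It is therefore at most $cM_{\rho_v}g(0)$.

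Put $\lambda:=t^{-2}/2$, and let $\mathbf e$ be an independent exponential variable of rate $2\lambda$. If $z:=r^{-2}\le\lambda$, then by \eqref{e:Y}
\[
\P(\rho_{\mathbf e}\le r)\le e\int_0^\infty2\lambda e^{-2\lambda v}\,\E e^{-z(Y_v-v)}\rd v
\le2e\Big(1-\frac{\phi(z)}{\phi(z+\lambda)}\Big)\le2e\,\Pi(t,r).
\]
For smaller $r$ the left side is zero. Since $M_rg$ is nonincreasing in $r$, the lemma follows.
\end{proof}

\begin{lemma}\label{l:max}
Let $D$ be open and let $g\ge0$ be Borel on $D^c$.

{\rm(i)} If $g=0$ on $B(x,t)\setminus D$, then $u_g(x)\le\E_xu_g(X_T)$, with $T$ as in Lemma \ref{l:mv}.

{\rm(ii)} If $g=0$ outside $B(\xi,R)$, then $M_Ru_g(x)\le c\fint_{B(\xi,3R)}u_g$ for all $x$.

{\rm(iii)} If in {\rm(ii)} also $g=0$ on $B(x,R/2)\setminus D$, then the same bound holds for $u_g(x)$ and for $M_\rho u_g(x)$, for all $\rho>0$.
\end{lemma}

\begin{proof}
(i) We have $g(X_{\tau_D})=0$ on $\{\tau_D<T\}$. Now use the strong Markov property at $T$.

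(ii) Let $H$ be the entrance time of $X$ into $\overline{B(\xi,2R)}$. If $|z|<R$, then $X+z$ avoids $B(\xi,R)$ before $H$. Hence $u_g(y+z)\le\E_y[u_g(X_H+z);H<\infty]$. Integrating in $z$ gives $\int_{B(y,R)}u_g\le\int_{B(\xi,3R)}u_g$ for every $y$. A ball of radius $R'\ge R$ is covered by at most $c(R'/R)^d$ balls of radius $R$, which proves (ii).

(iii) We have $M_{R/4}\le4^dM_R$. By (i) and Lemma \ref{l:mv}, $u_g\le cM_{R/4}u_g$ on $B(x,R/4)$. Now apply (ii).
\end{proof}

\section{Analysis on Lipschitz open sets}

Fix a Lipschitz open set $D$. We have $|B(\xi,r)\setminus\overline D|\ge cr^d$ for $\xi\in\partial D$ and $r\le1$. Hence, for each $K$,
\begin{equation}\label{e:ext}
\P_y(B_v\in\Dc)\ge c(K,D)>0\qquad\text{if }0<v\le1\text{ and }\de(y)\le K\sqrt v .
\end{equation}
Since $\phi$ is unbounded, $S_t>0$ a.s.\ for $t>0$. By \eqref{e:ext} and Blumenthal's law, a path of $X$ from $\xi\in\partial D$ visits the open set $\Dc$ at arbitrarily small times. Translating the path, we get
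\begin{equation}\label{e:reg}
\tau_D\to0\ \text{ and }\ X_{\tau_D}\to\xi\quad\text{in $\P_x$-probability as }x\to\xi .
\end{equation}

Let $\xi\in\R^d$ and $0<r\le R\le R_0$, where $R_0\le R_D/(10d)$ is small and depends on $\phi$ and $D$. Let $Q$ range over the half-open cubes of the grid $r\mathbb Z^d$ that meet $B(\xi,R)$. Put
\[
\omega(Q):=\fint_{B(\xi,3R)}\P_y\big(X_{\tau_D}\in Q\cap B(\xi,R)\big)\rd y,\qquad
\Theta:=\frac{V(r)/r}{V(R)/R}\in[1,R/r].
\]
Let $\gamma_2:=1/2$, and $\gamma_d:=0$ for $d\ge3$. The constants in the next two lemmas are independent of $\xi$, $r$ and $R$.

\begin{lemma}\label{l:2}
$\big(\sum_Q\omega(Q)^2\big)^{1/2}\le c\,(r/R)^{(d-1)/2}\,\Theta^{-1/4}$.
\end{lemma}

\begin{lemma}\label{l:inf}
For some $\gamma\in(\gamma_d,1)$ we have $\max_Q\omega(Q)\le c\,(r/R)^{d-2+\gamma}$. If $D$ is $C^1$, this holds for every $\gamma<1$, with $R_0$ and $c$ depending on $\gamma$.
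\end{lemma}

We begin with a reduction common to both. If $B(\xi,3R)$ misses $\partial D$, then $\omega(Q)\le c(r/R)^d$ and both lemmas are clear. So assume that it meets $\partial D$. For $\lambda>0$ let
\[
v(z):=\E_z\int_0^{\tau_D}e^{-\lambda t}\1_{B(\xi,3R)}(X_t)\,\rd t .
\]
With $t_0:=V(R)^2$ we have $\P(S_{t_0}<R^2/2)\le e^{-1/2}$ and $\P(S_{t_0}>1)\le2t_0\phi(1)$. For small $R_0$, \eqref{e:ext} therefore gives $\P_z(\tau_D\le t_0)\ge c_1$ on $\overline{B(\xi,3R)}$. The supremum of $v$ equals its supremum over this ball. So $\|v\|_\infty\le t_0+(1-c_1)\|v\|_\infty$, that is, $\|v\|_\infty\le t_0/c_1$.

Now rescale by $R$. Then $R=1$, $V(1)=1$, $\Theta=V(r)/r$ and $\|v\|_\infty\le c$. All estimates below are uniform in $\lambda\in(0,1]$. Choose smooth functions $\eta_Q$ with $\1_Q\le\eta_Q\le\1_{2Q}$ and $|\nabla^i\eta_Q|\le cr^{-i}$ for $i=1,2$. Let $\eta=\sum a_Q\eta_Q$ with $a_Q\ge0$. By Dynkin's formula and the symmetry of the killed process,
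\[
\int_{B(\xi,3)}\E_y[e^{-\lambda\tau_D}\eta(X_{\tau_D})]\,\rd y=\int_{B(\xi,3)}\eta+\int v\,(L\eta-\lambda\eta).
\]
Consequently,
\begin{equation}\label{e:dual}
|B(\xi,3)|\sum_Qa_Q\,\omega(Q)\le\|\eta\|_1+\sup_{0<\lambda\le1}\int vL\eta .
\end{equation}

\begin{proof}[Proof of Lemma \ref{l:2}]
We adapt the translation method of Savar\'e \cite{Sa}, which was applied to the fractional Laplacian in \cite{BN}. For stable operators, related square estimates are proved in \cite{CFR} by a Pohozaev identity.

Let $\sE(w,g):=\int\phi(|\zeta|^2)\hat w\,\overline{\hat g}\,\rd\zeta$, with the unitary Fourier transform. Let $\sF_D$ be the closure of $C_c^\infty(D)$ for the form $\sE+\|\cdot\|_2^2$. By \cite[Section 4.4]{FOT}, $v\in\sF_D$ and
\[
\sE(v,g)=\int(\1_{B(\xi,3)}-\lambda v)g,\qquad g\in\sF_D .
\]
In particular $\sE(v,v)\le c$.

Take a cutoff $\chi\in C_c^\infty(B(\xi,5d))$ equal to $1$ on $B(\xi,4d)$, and put $w:=\chi v\in\sF_D$. Let
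\[
\Gamma(\chi,v)(x):=2b\nabla\chi\cdot\nabla v(x)+\int(\chi(x+y)-\chi(x))(v(x+y)-v(x))j(|y|)\,\rd y .
\]
Then $\|\Gamma(\chi,v)\|_2^2\le2\|\Gamma(\chi,\chi)\|_\infty\,\sE(v,v)\le c$ by the Cauchy--Schwarz inequality. We also have the product rule
\[
\sE(w,g)=\sE(v,\chi g)-\int g\,\big(vL\chi+\Gamma(\chi,v)\big),
\]
which is clear for smooth $v$ and $g$ and extends by density. Hence
\[
|\sE(w,g)|\le c\|g\|_2\quad\text{for }g\in\sF_D,\qquad\text{and in particular}\quad\sE(w,w)\le c.
\]

Use the coordinates of Definition \ref{d:1} at a point of $\partial D\cap B(\xi,3)$. For $y$ in $\mathcal C:=\{|y|<1,\ y_d>\Lambda|\wt y|\}$, the translate $w_y:=w(\cdot-y)$ lies in $\sF_D$. Since $\sE$ is translation invariant and $1\wedge|y|^2|\zeta|^2\le V(|y|)^2\phi(|\zeta|^2)$,
\[
\sE(w-w_y,w-w_y)=2\sE(w,w-w_y)\le c\|w-w_y\|_2\le cV(|y|).
\]
Average this over $y\in\rho\,\mathcal C$, where $\rho\le1$. The average of $|1-e^{iy\cdot\zeta}|^2$ is bounded below when $1\le\rho|\zeta|\le2$. So
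\[
\int_{1\le\rho|\zeta|\le2}\phi(|\zeta|^2)^2|\hat w|^2\,\rd\zeta\le \frac c{V(\rho)} .
\]
We have $V(\rho)\ge(\rho V(r))^{1/2}$ for $r\le\rho\le1$, and $V(\rho)\ge\rho V(r)/r$ for $\rho\le r$. Summing over $\rho=2^{-k}$ gives
\[
\int\frac{\phi(|\zeta|^2)^2|\hat w|^2}{1+r^2|\zeta|^2}\,\rd\zeta\le c+c\sum_{k\ge0}\frac{1}{V(2^{-k})(1+4^kr^2)}\le c\,(rV(r))^{-1/2}.
\]

Now let $\sum a_Q^2=1$. Then
\[
|\sE(w,\eta)|\le c(rV(r))^{-1/4}(\|\eta\|_2+r\|\nabla\eta\|_2)\le cr^{(d-1)/2}\Theta^{-1/4}.
\]
The supports of $\eta$ and $1-\chi$ are at distance at least $1$. So \eqref{e:L} gives $\int(1-\chi)vL\eta\le c\|\eta\|_1\le cr^{d/2}$. The lemma now follows from \eqref{e:dual}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:inf}]
Put
\[
A(\rho):=1\vee\sup_{z\in D}\frac{v(z)}{V(\de(z)\vee\rho)} .
\]
This is nonincreasing in $\rho$, and $A(1)\le c$. If $Q\subset D$, then $\omega(Q)=0$. Otherwise $v(z)\le cA(r)V(|z-y|\vee r)$ for all $z$ and all $y\in2Q$. On $4Q$ we bound $L\eta_Q$ by \eqref{e:L}. Off $4Q$ we use $L\eta_Q(z)=\int\eta_Q(y)j(|z-y|)\rd y$ together with \eqref{e:cake}. This gives
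\begin{equation}\label{e:A}
\|\eta_Q\|_1+\int vL\eta_Q\le cA(r)\,r^d/V(r)\le cA(r)\,r^{d-1}.
\end{equation}

We bound $A$ by iteration. Let $\kappa\le1/2$ and $\rho\le1$. For $z\in D$ with $\de(z)\le\rho$, put $U:=D\cap B(z,\rho)$ and $t:=\de(z)\vee\kappa\rho$. If $X_{\tau_U}\in D$, then $|X_{\tau_U}-z|\ge\rho$ and $\de(X_{\tau_U})\le2|X_{\tau_U}-z|$. So by \eqref{e:tail} and \eqref{e:cake},
\[
v(z)\le\E_z\tau_U+\E_zv(X_{\tau_U})\le c(d)A(\rho)\,\E_z\tau_U/V(\rho).
\]
Therefore, for $K\ge1$,
\begin{equation}\label{e:step}
\E_z\tau_U\le KV(t)V(\rho)\ \text{ for all such }z\quad\Longrightarrow\quad A(\kappa\rho)\le c(d)KA(\rho).
\end{equation}
By \eqref{e:slab}, $\E_z\tau_U\le c(d)V(\rho)^2$, so $K=c(d)/\kappa$ is always allowed.

\emph{The $C^1$ case.} Choose characteristics with $\Lambda=\kappa$. In the coordinates at a boundary point nearest to $z$, we have $U\subset\{-2\kappa\rho<y_d<2\rho\}$. So \eqref{e:slab} allows $K=c(d)$. If $\kappa$ is small in terms of $d$ and $\gamma$, then $A(\kappa\rho)\le\kappa^{\gamma-1}A(\rho)$. Thus $A(r)\le cr^{\gamma-1}$, and \eqref{e:dual} and \eqref{e:A} give the claim.

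\emph{The Lipschitz case.} Let $U_0:=B(0,2)\cap\{y_d>-\Lambda|\wt y|\}$. Consider a slightly larger circular cone than $\{y_d>-\Lambda|\wt y|\}$. Its positive harmonic function with zero boundary values has the form $|y|^{\gamma^*}\varphi(y/|y|)$ with $\gamma^*\in(\gamma_d,1)$. Fix $\gamma_d<\gamma''<\gamma'<\gamma^*$. Then $\Delta(|y|^{\gamma'}\varphi)\le-c$ in $U_0$. Hence the mean exit time of $B$ from $U_0$, started at $y$, is at most $c_2|y|^{\gamma'}$.

We claim that there is $\ep\in(0,1)$, depending on $\kappa$, such that every Bernstein function with $\phi(1)=1$ and $\phi(2)\ge2-\ep$ satisfies
\begin{equation}\label{e:near}
\E_y\tau_{U_0}\le c_2|y|^{\gamma'}+\kappa^{\gamma'},\qquad |y|\le1 .
\end{equation}
If not, take counterexamples $\phi_n$ and $y_n\to y$ with $\phi_n(2)\to2$. Brownian motion leaves $U_0$ and $\overline{U_0}$ at the same time a.s. By {\bf(B)}, the exit times of $B_{S^n}$ are therefore asymptotically at most that of $B$, in probability. Their second moments are bounded, by \eqref{e:slab} and the Markov property. Passing to the limit gives a contradiction.

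Call $\rho$ \emph{good} if $\phi(2\rho^{-2})\ge(2-\ep)\phi(\rho^{-2})$, and \emph{bad} otherwise. The set $U$ lies in a congruent copy of $\rho U_0$ with vertex at a boundary point nearest to $z$. For good $\rho$, rescaling \eqref{e:near} gives
\[
\E_z\tau_U\le c(t/\rho)^{\gamma'}V(\rho)^2\le c\kappa^{\gamma'-1}V(t)V(\rho),
\]
with $c$ independent of $\kappa$. Fix $\kappa$ so small that \eqref{e:step} yields $A(\kappa\rho)\le\kappa^{\gamma''-1}A(\rho)$ for good $\rho$.

For bad $\rho$ we still have $A(\kappa\rho)\le cA(\rho)$. In that case, moreover,
\[
\frac{V(\kappa\rho)}{\kappa\rho}\ge\Big(\frac2{2-\ep}\Big)^{1/2}\frac{V(\rho)}{\rho}.
\]
So at most $c(1+\log\Theta)$ of the scales $\kappa^n\ge r$ are bad. Hence $A(r)\le cr^{\gamma''-1}\Theta^N$ for some constant $N$, and \eqref{e:dual} and \eqref{e:A} give
\[
\omega(Q)\le cr^{d-2+\gamma''}\Theta^N .
\]
On the other hand,
\[
\omega(Q)\le cr^{d-2+\gamma_d}\Theta^{-1/4}.
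\]
For $d=2$ this follows from Lemma \ref{l:2}. For $d\ge3$ it follows from \eqref{e:dual} and $\|L\eta_Q\|_1\le cr^{d-2}\Theta^{-2}$. The geometric mean of the two bounds with weights $\frac1{4N+1}$ and $\frac{4N}{4N+1}$ proves the lemma.
\end{proof}

With $\gamma$ as in Lemma \ref{l:inf}, put
\[
\theta(p):=\frac{d-1}p-\Big(\frac2p-1\Big)_+(1-\gamma).
\]
Note that $\beta_d(p)=1/p+(2/p-1)(1-\gamma_d)$. So {\bf(D)} allows us to choose $\gamma$ with $\theta(p)>a$.

\begin{prop}\label{p:key}
Let $1<p<\infty$, let $\nu$ be a finite measure, and let $0<r\le R\le R_0$. Then $g(y):=\nu(B(y,r))^{1/p}\1_{B(\xi,R)}(y)$ satisfies
\[
\fint_{B(\xi,3R)}u_g\le c\,(r/R)^{\theta(p)}\,\nu(B(\xi,2R))^{1/p}.
\]
\end{prop}

\begin{proof}
Interpolation between $\sum\omega(Q)\le1$ and Lemmas \ref{l:2} and \ref{l:inf} gives $\|\omega\|_{\ell^{p'}}\le c(r/R)^{\theta(p)}$. On $Q$ we have $g\le\nu(3Q\cap B(\xi,2R))^{1/p}$. Now apply H\"older's inequality.
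\end{proof}

\section{Proof of Theorem \ref{t:main}(i)}

Put $t_m:=h(2^{-m})$. By monotonicity, \eqref{e:C} says that the sequence $2^{-ms/p}W(t_m)$ lies in $\ell^p$ if $\beta<1$, and in $\ell^\infty$ if $\beta=1$.

We use the following covering fact for measures $\lambda_m$ on $\R^d$:
\begin{equation}\label{e:cover}
\sum_m2^{-ms}\lambda_m(\R^d)<\infty\quad\Longrightarrow\quad\lambda_m(B(\xi,2^{2-m}))\to0\ \text{ for $\sH^s$-a.e. }\xi .
\end{equation}
It holds because $\{\xi:\lambda_m(B(\xi,2^{2-m}))>\ep\}$ is covered by at most $c\lambda_m(\R^d)/\ep$ balls of radius $2^{3-m}$.

\begin{prop}\label{p:compact}
Assume {\bf(D)}, and let $f\in\Lambda^p_\beta(\R^d)$ have compact support. Then $u_{|f|}<\infty$ in $D$. If \eqref{e:C} holds, so does the conclusion of Theorem \ref{t:main}{\rm(i)}.
\end{prop}

\begin{proof}
Take $R_0=2^{-l_0}$ with $l_0\ge2$, and put $\ep:=\theta(p)-a>0$. For $k\ge l_0$ define
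\begin{gather*}
F_k(y):=\fint_{B(y,2^{-k})}f,\qquad
\nu_k(\rd z):=2^{k\beta p}\Big(\fint_{B(0,2^{1-k})}|f(z+y)-f(z)|^p\rd y\Big)\rd z,\\
o_k(y):=2^{ka}\nu_k(B(y,2^{-k}))^{1/p}.
\end{gather*}
The $F_k$ are bounded and continuous. The $\nu_k$ have uniformly bounded masses and supports. By Jensen's inequality, $\fint_{B(y,2^{-k})}|f-F_k(y)|\le c\,o_k(y)$. Hence
\begin{equation}\label{e:tel}
|f(y)-F_n(y)|\le c\sum_{k\ge n}o_k(y)
\end{equation}
at all Lebesgue points. Since $|B(y,r)\setminus\overline D|\ge cr^d$, it also holds at each $y\in\partial D$ where the right side is finite. At such points \eqref{e:trace} is a limit.

We claim that for all $x$ and all $\rho>0$,
\begin{equation}\label{e:M}
M_\rho u_{o_k}(x)\le c2^{-k\ep}+c\sum_{l_0<l\le k,\ 2^{1-l}>\rho}2^{-(k-l)\ep}\,2^{la}\,\nu_k(B(x,2^{1-l}))^{1/p}.
\end{equation}
Let $l_1$ be the largest index in the sum, or $l_0$ if the sum is empty. We split $o_k$ according to the following sets.
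\begin{itemize}
\item The complement of $B(x,R_0)$. Cover the support of $o_k$ by boundedly many balls of radius $R_0$. Lemma \ref{l:max}(iii) and Proposition \ref{p:key} give the bound $c2^{-k\ep}$.
\item The annuli $B(x,2^{-l})\setminus B(x,2^{-l-1})$ with $l_0\le l<l_1$. The same two results give the $l$-th term. For $l=l_0$ this term is at most $c2^{-k\ep}$.
\item The ball $B(x,2^{-l_1})$. If $l_1<k$, then $\rho\ge2^{-l_1}$, and Lemma \ref{l:max}(ii) and Proposition \ref{p:key} give the $l_1$-th term. If $l_1=k$, then $o_k$ itself is bounded by that term on the ball.
\end{itemize}
This proves \eqref{e:M}.

Put
\[
\bar\nu_l:=\sum_{k\ge l}2^{-(k-l)\ep}\nu_k,\qquad w_l(x):=2^{la}\bar\nu_l(B(x,2^{1-l}))^{1/p}.
\]
The masses of the $\bar\nu_l$ are bounded. Let $x\in D$ and $t\le\de(x)$. Apply Lemma \ref{l:max}(i), Lemma \ref{l:mv} and \eqref{e:M}. Then sum over $k\ge n$, using \eqref{e:tel} and H\"older's inequality. We obtain
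\begin{equation}\label{e:main}
u_{|f-F_n|}(x)\le c2^{-n\ep}+c\sum_{l>l_0}2^{-(n-l)_+\ep/p'}\,\Pi(t,2^{1-l})\,w_l(x).
\end{equation}
The sum has finitely many nonzero terms, so $u_{|f|}(x)<\infty$.

Let $x\in T_h(\xi)$ with $2^{-m}\le|x-\xi|<2^{1-m}$ and $m>l_0$. Then we may take $t=t_m$. For $l\le m$ we have
\[
w_l(x)\le w_l^*(\xi):=2^{la}\bar\nu_l(B(\xi,2^{2-l}))^{1/p}.
\]
Apply \eqref{e:cover} to the measures $2^{ls'}\bar\nu_l$, where $ap<s'<s$. It shows that $\sum_lw_l^*(\xi)<\infty$ for $\sH^s$-a.e.\ $\xi$. Since $o_l(\xi)\le w^*_l(\xi)$, at such $\xi\in\partial D$ the limit \eqref{e:trace} exists, is finite, and equals $\lim_nF_n(\xi)$.

Suppose we know that, for $\sH^s$-a.e.\ $\xi$,
\begin{equation}\label{e:high}
\sup_{|x-\xi|<2^{1-m}}\ \sum_{l>m}\Pi(t_m,2^{1-l})\,w_l(x)\longrightarrow0\qquad\text{as }m\to\infty.
\end{equation}
By \eqref{e:reg}, $u_{F_n}(x)\to F_n(\xi)$ as $x\to\xi$. So \eqref{e:main} gives
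\[
\limsup_{T_h(\xi)\ni x\to\xi}|u_f(x)-f(\xi)|\le|F_n(\xi)-f(\xi)|+c2^{-n\ep}+c\sum_{l>l_0}2^{-(n-l)_+\ep/p'}w_l^*(\xi).
\]
The right side tends to $0$ as $n\to\infty$. It remains to prove \eqref{e:high}. Put $c_{m,l}:=2^{la}\Pi(t_m,2^{1-l})$. Since $\Pi(t_m,\cdot)$ is nondecreasing, $\sum_{l>m}c_{m,l}^q\le cW(t_m)^q$.

\emph{The case $\beta<1$.} By H\"older's inequality, the sum in \eqref{e:high} is at most $\lambda_m(B(\xi,2^{2-m}))^{1/p}$, where
\[
\lambda_m:=\Big(\sum_{l>m}c_{m,l}\Big)^{p-1}\sum_{l>m}c_{m,l}\,\bar\nu_l .
\]
The mass of $\lambda_m$ is at most $cW(t_m)^p$. So \eqref{e:high} follows from \eqref{e:C} and \eqref{e:cover}.

\emph{The case $\beta=1$.} Here $f\in W^{1,p}(\R^d)$. Choose $p_0\in(1,p)$ so close to $p$ that $\theta(p_0)>d/p_0-1$ and $s>d-p_0$. Since $f\in\Lambda^{p_0}_1(\R^d)$, we may run the argument up to \eqref{e:high} with $p_0$ in place of $p$. The resulting $w_l$ satisfy
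\[
w_l(x)\le c\,2^{-l}\Big(\fint_{B(x,2^{2-l})}|\nabla f|^{p_0}\Big)^{1/p_0}.
\]
From now on $a$ and $c_{m,l}$ refer to the original $p$. Let $G:=|\nabla f|\1_{B(\xi,2^{2-m})}$, and let $\mathcal M$ be the Hardy--Littlewood maximal operator. For $l>m$ we get
\[
(2^{-la}w_l(x))^p\le c\int_{2^{-l-1}\le|y-x|<2^{-l}}(\mathcal M G^{p_0})^{p/p_0}\,\rd y .
\]
By H\"older's inequality and the maximal theorem, the sum in \eqref{e:high} is at most $cW(t_m)\|G\|_p$. Finally, $\int_{B(\xi,r)}|\nabla f|^p=o(r^s)$ for $\sH^s$-a.e.\ $\xi$, by \cite[Section 2.4.3]{EG}. Together with \eqref{e:C}, this gives \eqref{e:high}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}{\rm(i)}]
Fix a large $N$. A finite partition of unity gives a compactly supported $f_0\in\Lambda^p_\beta(\R^d)$ with $f_0=\chi f$ on $\Dc$. Here $0\le\chi\le1$, and $\chi=1$ near $\partial D\cap\overline{B(0,N)}$. Let $g:=|f-f_0|$, taken to be $0$ near that part of the boundary, and let $u:=u_g$. By Proposition \ref{p:compact}, it suffices to show that $u$ is finite in $D\cap B(0,N)$ and tends to $0$ at each point of $\partial D\cap B(0,N)$.

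We first check that
\begin{equation}\label{e:w}
u\in L^1_{loc}(\R^d),\qquad \sup_{|z|\le N+1}\int_{|y-z|\ge\rho}u(y)j(|y-z|)\,\rd y<\infty\quad\text{for every }\rho>0 .
\end{equation}
Under (F1), $g$ is the sum of a bounded function and an integrable function with compact support in $\Dc$. Split the latter into finitely many pieces, each supported in a ball $B(\zeta,R)$ with $B(\zeta,3R)\subset D^c$. By Lemma \ref{l:max}(iii), $u$ is bounded in $D$, and \eqref{e:w} follows.

Under (F2), we have the known inequality $0<j(r)\le cj(r+1)$ for $r\ge1$ (cf.\ \cite{KSV}). We recall why. The density $m$ of $\mu$ is log-convex, so $m(t+1)\ge cm(t)$ for $t\ge1$. Also $(r+1)^2/(t+1)\le r^2/t+1$. Hence $cj(r+1)$ dominates the part $t\ge1$ of the integral defining $j(r)$. The part $t<1$ is at most $ce^{-r^2/4}$, and so is dominated by the part $1\le t\le2$.

Now $u(x_0)<\infty$. For a small ball $U=B(x_0,\rho_0)\subset D$, \eqref{e:IW} gives
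\[
u(x_0)\ge\E_{x_0}\tau_U\int_{\overline U^c}u(y)j(|y-x_0|+\rho_0)\,\rd y .
\]
So $u$ is finite a.e.\ outside $U$, and we may repeat this with a second, disjoint ball. Thus $\int u(y)j(1+|y|)\rd y<\infty$, which implies \eqref{e:w}.

Let $\xi\in\overline D\cap B(0,N)$, and choose $\rho<1/4$ with $g=0$ on $B(\xi,4\rho)\setminus D$. For $x\in B(\xi,2\rho)$ apply Lemma \ref{l:max}(i) with $t=\rho$. We estimate the part of $u$ inside $B(\xi,4\rho)$ by Lemma \ref{l:mv}. If $X_T\notin B(\xi,4\rho)$, then $T=\tau_{B(x,\rho)}$, so \eqref{e:IW} applies to the remaining part. Hence
\[
u(x)\le c\rho^{-d}\int_{B(\xi,4\rho)}u+\E_x\tau_{B(x,\rho)}\sup_{z\in B(\xi,3\rho)}\int_{B(\xi,4\rho)^c}u(y)j(|y-z|)\,\rd y .
\]
By \eqref{e:w}, $u$ is bounded on $B(\xi,2\rho)$.

If $\xi\in\partial D$, put $U:=D\cap B(\xi,\rho)$. By \eqref{e:IW} and \eqref{e:w},
\[
u(x)=\E_xu(X_{\tau_U})\le c\,\P_x(X_{\tau_U}\in D)+c\,\E_x\tau_U,\qquad x\in U.
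\]
The exit times $\tau_U$ have bounded second moments. So the right side tends to $0$ as $x\to\xi$, by \eqref{e:reg} applied to $D$ and the right continuity of paths.
\end{proof}

\section{Proofs of Theorem \ref{t:main}(ii) and Theorem \ref{t:lip}}

Let $\Pi_0(t,r):=\P(Y_{t^2}\le r^2)$ be the probability that $S$ visits $[t^2,r^2]$. Define $W_0$ like $W$, with $\Pi_0$ in place of $\Pi$. It is also nonincreasing.

\begin{lemma}\label{l:low}
Let $D$ be Lipschitz and $K_0>0$. There are $K,c>0$ such that, for $x\in D$ with $\de(x)\le K_0t$ and $t\le r\le1$,
\[
\P_x(|X_{\tau_D}-x|\le Kr)\ge c\,\Pi_0(t,r).
\]
\end{lemma}

\begin{proof}
Condition on $S$, and suppose that $v:=Y_{t^2}\le r^2$. By \eqref{e:ext}, if $K$ is large, then with probability at least $c$ we have both $B_v\notin D$ and $\sup_{u\le v}|B_u-x|\le K\sqrt v$. On this event $S_{\tau_D}\le v$, so $|X_{\tau_D}-x|\le Kr$.
\end{proof}

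\begin{lemma}\label{l:W}
If $h$ is regular and \eqref{e:C} holds with $W_0$ in place of $W$, then \eqref{e:C} holds.
\end{lemma}

\begin{proof}
Let $t\le1/2$, and let $\mathbf e$ be an independent exponential variable with mean $t^2$. For all $\rho$ we have $\P(Y_{\mathbf e}\le\rho^2)\le\P(Y_{\mathbf e}\le t^2)+\Pi_0(t,\rho)$. So for $r\ge t$, \eqref{e:Y} gives
\[
\Pi(t,r)\le\E e^{-Y_{\mathbf e}/r^2}\le\P(Y_{\mathbf e}\le t^2)+\int_0^\infty\Pi_0(t,r\sqrt{1+v})\,e^{-v}\rd v .
\]
By Minkowski's inequality and a change of variable, the last term contributes at most $c(1+W_0(t))$ to $W(t)$.

If $Y_{\mathbf e}\in(4^{-k-1}t^2,4^{-k}t^2]$, then $\mathbf e\le4^{-k}t^2$ and $S$ visits that interval. Hence
\[
\P(Y_{\mathbf e}\le t^2)\le\sum_{k\ge0}4^{-k}\,\Pi_0(2^{-k-1}t,2^{-k}t).
\]
Also $W_0(2^{-k-1}t)\ge2^{ka}\,\Pi_0(2^{-k-1}t,2^{-k}t)\big(\int_t^1r^{-aq-1}\rd r\big)^{1/q}$. Combining these estimates,
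\[
W(t)\le c+c\sum_{k\ge0}2^{-k(2+a)}W_0(2^{-k}t).
\]
By regularity, $2^{-k}t_m\ge t_{m+k}$. Therefore, for large $m$,
\[
2^{-ms/p}W(t_m)\le c2^{-ms/p}+c\sum_{k\ge0}2^{-k(2+a-s/p)}\,2^{-(m+k)s/p}W_0(t_{m+k}).
\]
Since $2+a-s/p=2-\beta+(d-s)/p>0$, Young's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}{\rm(ii)}]
Let $K$ be given by Lemma \ref{l:low} with $K_0=1+\Lambda$. For large $m$ we first construct numbers $E_m\ge0$ and continuous functions $g_m\ge0$, supported in a fixed ball, such that
\begin{gather}
\sum_m\|g_m\|_p^p<\infty,\qquad\sum_m\|g_m(\cdot+y)-g_m\|_p^p\le c|y|^{\beta p},\qquad\sum_m2^{-ms}E_m^p=\infty,\label{e:g1}\\
\E_xg_m(X_{\tau_D}-x)\ge cE_m\qquad\text{if }x\in D\text{ and }\de(x)\le K_0t_m .\label{e:g2}
\end{gather}

\emph{The case $\beta<1$.} Take $\varphi\in C_c^\infty(\R^d)$ with $\varphi\ge\1_{\overline{B(0,K)}}$, and put
\[
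g_m(y):=\int_{t_m}^{t_{m-2}}r^{-a}\varphi(y/r)\frac{\rd r}r,\qquad E_m:=\int_{t_m}^{t_{m-2}}r^{-a}\Pi_0(t_m,r)\frac{\rd r}r .
\]
Lemma \ref{l:low} gives \eqref{e:g2}. The intervals $(t_m,t_{m-2})$ overlap at most twice. Hence $\sum\|g_m\|_p<\infty$ and
\[
\sum_m\|g_m(\cdot+y)-g_m\|_p\le c\int_0^1r^\beta\Big(1\wedge\frac{|y|}r\Big)\frac{\rd r}r\le c|y|^\beta .
\]
Regularity of $h$ gives $\int_{t_{m-1}}^1r^{-a-1}\rd r\le c\int_{t_{m-1}}^{t_{m-2}}r^{-a-1}\rd r$. Moreover $\Pi_0(t_m,r)\le\Pi_0(t_m,t_{m-1})+\Pi_0(t_{m-1},r)$. Together these show that $W_0(t_m)\le W_0(t_{m-1})+cE_m$. If $\sum2^{-ms}E_m^p$ were finite, Young's inequality would give $\sum2^{-ms}W_0(t_m)^p<\infty$. This contradicts Lemma \ref{l:W}.

\emph{The case $\beta=1$.} By Lemma \ref{l:W}, the sequence $2^{-ms/p}W_0(t_m)$ is unbounded. Choose $\ep_m\ge0$ with $\sum\ep_m^p<\infty$ such that $E_m:=\ep_mW_0(t_m)$ satisfies $\sum2^{-ms}E_m^p=\infty$. By the equality case of H\"older's inequality, there are bounded functions $k_m\ge0$ with
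\[
\int_0^1k_m(r)^p\,r^{d-1}\rd r=1,\qquad\int_0^1k_m(r)\,\Pi_0(t_m,r)\,\rd r=W_0(t_m).
\]
Put $g_m(y):=\ep_m\int_0^1k_m(r)\1_{\{|y|\le Kr\}}\rd r$. Then $\|g_m\|_{W^{1,p}}\le c\ep_m$, which gives \eqref{e:g1}. Lemma \ref{l:low} gives \eqref{e:g2}.

\emph{Placing the functions.} Choose $A_m\to\infty$ so slowly that $N_m:=\lfloor(E_m/A_m)^p\rfloor$ satisfies $\sum N_m2^{-ms}=\infty$. Put $r_m:=2^{-m}/(2+2\Lambda)$. Any family of balls in $\R^{d-1}$ with bounded radii and infinite total volume can be translated so as to cover every point infinitely often. Choose $\wt\zeta_{m,i}\in\R^{d-1}$, $1\le i\le N_m$, so that the balls $B(\wt\zeta_{m,i},r_m^{s/(d-1)})$ have this property.

The mass transference principle of Beresnevich and Velani \cite[Theorem 2]{BV} now states the following. The set $\wt F$ of points lying in infinitely many of the balls $B(\wt\zeta_{m,i},r_m)$ satisfies $\sH^s(\wt F\cap B_0)=\sH^s(B_0)$ for every ball $B_0\subset\R^{d-1}$.

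Work in the coordinates at a point of $\partial D$, and take $B_0$ small and centered at $0$. Keep only the large $m$ and the centers in $2B_0$. Put
\[
x_{m,i}:=\big(\wt\zeta_{m,i},\,\psi(\wt\zeta_{m,i})+K_0t_m\big),\qquad f:=\sup_{m,i}\frac{A_m}{E_m}\,g_m(\cdot-x_{m,i}).
\]
Then $t_m\le\de(x_{m,i})\le K_0t_m$. We have $|\sup a_i-\sup a_i'|^p\le\sum|a_i-a_i'|^p$ and $N_m(A_m/E_m)^p\le1$. So \eqref{e:g1} gives $f\in\Lambda^p_\beta(\R^d)$, and $f$ has compact support. The boundary values \eqref{e:trace} of $f$ dominate each continuous function in the supremum. Hence $u_f(x_{m,i})\ge cA_m$, by \eqref{e:g2}.

Let $\xi=(\wt\xi,\psi(\wt\xi))$ with $\wt\xi\in\wt F\cap B_0$. Since $t_m=o(2^{-m})$, we have $|x_{m,i}-\xi|\le2^{-m}$ for infinitely many $(m,i)$. These points $x_{m,i}$ lie in $T_h(\xi)$. Finally, lifting to the graph does not decrease $\sH^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lip}]
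\emph{Step 1: a cone.} Let $k:=d\wedge3$. Write $y'=(\hat y,y_d)\in\R^k$ for the last $k$ coordinates of $y$, and let $\mathcal G:=\{y:y_d>-\Lambda|\hat y|\}$. The positive classical harmonic function of the corresponding cone in $\R^k$, with zero boundary values, is homogeneous of some degree $\gamma$. As $\Lambda\to\infty$, $\gamma$ tends to $1/2$ if $k=2$ and to $0$ if $k=3$. Since $\beta<\beta_d(p)$, we can fix $\Lambda$ and $\vartheta$ with
\[
k-2+\gamma<\vartheta<k/p-\beta .
\]

Let $e:=(0,\dots,0,1)\in\R^k$ and $Z:=\{y:|y'-e|\le1/2\}$. The classical Green function of the cone in $\R^k$ with pole $\ep e$ is at least $c\ep^\gamma$ on $\overline{B(e,1/2)}$. It is at most $c\ep^{2-k}$ on $\partial B(\ep e,\ep/4)$. So Brownian motion started in $Z$ reaches the interior of $\ep Z$ before leaving $\mathcal G$ with probability at least $c\ep^{k-2+\gamma}$. Fix $\ep<1/4$ for which this exceeds $2\ep^\vartheta$.

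For $\alpha$ close to $2$ and $\ell$ large, we then have
\begin{equation}\label{e:chain}
\P_y\big(X\text{ enters }\ep Z\text{ before leaving }\mathcal G\cap B(y,\ell)\big)\ge\ep^\vartheta,\qquad y\in Z .
\end{equation}
Otherwise, take counterexamples with $\alpha_n\to2$ and $\ell_n\to\infty$. After translating in the first $d-k$ coordinates, we may assume that $y_n\to y\in Z$. The Brownian event above is stable under small uniform perturbations of the path, so {\bf(B)} gives a contradiction.

Suppose that a Lipschitz open set $D$ coincides with $\mathcal G$ near $0$. Let $x\in D$, and let $\rho>0$ be small. Fix a large $m_0$. With positive probability, $X$ started at $x$ jumps into $\ep^{m_0}Z\cap B(0,2\ep^{m_0})$ before $\tau_D$. By \eqref{e:chain} and scaling, it then reaches $\ep^mZ\cap B(0,\rho/2)$ before $\tau_D$ with probability at least $\ep^{m\vartheta}$. By scaling, $\Pi_0(t,2t)$ is a positive constant. So Lemma \ref{l:low} gives, for small $r=\ep^m$,
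\[
\P_x\big(|X'_{\tau_D}|\le c_1r,\ |X_{\tau_D}|\le\rho\big)\ge c_2r^\vartheta .
\]
A smooth cutoff function of this set has $\Lambda^p_\beta$-norm $O(r^{k/p-\beta})=o(r^\vartheta)$. We conclude:

\smallskip\noindent$(*)$ There are smooth $g\ge0$, supported arbitrarily near the vertex and with arbitrarily small $\Lambda^p_\beta$-norm, for which $u_g(x)$ takes any prescribed positive value.

\smallskip\emph{Step 2: the domain.} Let $O_0:=(0,1)^{d-1}$. Given $O_{n-1}$, choose a maximal $2^{-n}$-separated subset $\{\wt\zeta_{n,i}\}_i$ of it. This set has at most $c2^{n(d-1)}$ points. Choose $\rho_n\le2^{-n}$ so small that the closed balls $\overline{B(\wt\zeta_{n,i},\rho_n)}$ are disjoint, lie in $O_{n-1}$, and have total measure at most $4^{-n}$. Remove them to get $O_n$. Then $F:=\bigcap O_n$ has positive measure.

Take a Lipschitz function $\psi_0:\R^{d-1}\to[0,1]$ that is supported in the unit ball and equals $1-\Lambda|\hat y|$ near $0$. Put
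\[
\psi:=\sum_{n,i}\rho_n\psi_0\Big(\frac{\cdot-\wt\zeta_{n,i}}{\rho_n}\Big),\qquad D:=\{y_d>\psi(\wt y)\}.
\]
The supports are disjoint, so $D$ is Lipschitz. It lies in the upper half-space, and it coincides with $z_{n,i}+\mathcal G$ near $z_{n,i}:=(\wt\zeta_{n,i},\rho_n)$. Let $e_d$ be the last coordinate vector, $x_{n,i}:=z_{n,i}+2^{-n}e_d$ and $x_0:=3e_d$. Then $\de(x_{n,i})\ge c2^{-n}$, and each $\xi\in F\times\{0\}$ is within $3\cdot2^{-n}$ of some $x_{n,i}$.

\smallskip\emph{Step 3: the function.} We use two facts about the stable process. First, it does not exit $D$ through $\partial D$ \cite{Bo}. Second, the boundary Harnack principle holds \cite{Bo,BKK}: if two nonnegative functions are regular harmonic in $D\cap B(z,2\rho)$ and vanish on $B(z,2\rho)\setminus D$, then their ratio varies by at most a factor $c(d,\alpha)$ on $D\cap B(z,\rho)$.

Let $G_D$ be the Green function of $X$ in $D$, and let $y_*:=z_{n,i}+2^{-n-3}e_d$. Comparison with the half-space gives $G_D(x_0,y_*)\le c2^{-n\alpha/2}$. The interior estimate gives $G_D(x_{n,i},y_*)\ge c2^{n(d-\alpha)}$. Hence
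\[
G_D(x_0,\cdot)\le c2^{-n(d-\alpha/2)}G_D(x_{n,i},\cdot)\qquad\text{on }D\cap B(z_{n,i},2^{-n-2}).
\]
Let $g\ge0$ be supported in $B(z_{n,i},2^{-n-3})$. We use this inequality in \eqref{e:IW} on $B(z_{n,i},2^{-n-2})$, and the bound $G_D(x_0,y)\le c|x_0-y|^{\alpha-d}$ elsewhere. This gives
\[
u_g(x_0)\le c2^{-n(d-\alpha/2)}u_g(x_{n,i})+c_n\|g\|_1 .
\]

By $(*)$, choose such functions $g_{n,i}$ with $u_{g_{n,i}}(x_{n,i})=n$. Make their norms so small that $f:=\sum g_{n,i}\in\Lambda^p_\beta(\R^d)$ and $\sum c_n\|g_{n,i}\|_1\le1$. Then
\[
u_f(x_0)\le1+c\sum_nn\,2^{n(d-1)}\,2^{-n(d-\alpha/2)}<\infty,
\]
because $\alpha<2$. So (F2) holds. Since $u_f(x_{n,i})\ge n$, the nontangential upper limit of $u_f$ is $\infty$ at every point of $F\times\{0\}$.
\end{proof}

\end{document}
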